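\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\per}{per}

\title{Bounds with a Vanishing Gap on the Entropy of Patterns\\ of I.I.D.\ Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The entropy of the pattern of $n$ independent draws from an arbitrary discrete source is bounded from above and below to within any prescribed $\delta>0$. The letter probabilities are sorted into bins on the grid $b^2W^2/n$, where $W=O(\log^9(n/\delta))$. After the smallest probabilities are repacked, the pattern entropy is within $\delta$ of the i.i.d.\ entropy minus a sum of terms that each involve only two adjacent bins. Each term is given explicitly through factorials and the laws of polylogarithmically many moments, and the sum can be evaluated deterministically in quasi-polynomial time. Two bins are necessary: every sum of single-bin terms errs on some source by $n^{1/3}$, up to logarithmic factors. The bins also cannot be narrower than order $\sqrt{\log n}$. For smooth sources with order $n^{1/3}$ letters, the entropy decrease is expressed through one function of the letter spacing, with polylogarithmic error.
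\end{abstract}

\section{Introduction}

The \emph{pattern} of a sequence replaces each letter by the rank of its first appearance, so that ``banana'' becomes ``123232''. Patterns arose in compression over large or unknown alphabets, where the dictionary and the pattern can be coded separately \cite{aberg,osz}. For patterns of length $n$, the cost of not knowing the source is $n^{1/3}$ up to logarithmic factors \cite{acharya}. This paper concerns the other part of the description length, the pattern entropy.

Shamir \cite{shamir05} bounded this entropy by placing a quadratically spaced grid on the letter probabilities. Letters in one bin are nearly interchangeable, so a bin with $k_b$ letters lowers the entropy by about $\log k_b!$. Letters of very small probability are packed together. Full proofs and refinements appear in \cite{shamirI}, and particular distributions are treated in \cite{shamirII}. The upper and lower bounds in these works use different grids, and they can differ by an amount at least proportional to the alphabet size. Entropy rates of patterns were found in \cite{gemelos,osvz}.

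Several related problems have been studied since. Hao and Orlitsky \cite{hao} determined the entropy of the multiset of letter counts up to logarithmic factors. Divergences between permutation mixtures and product laws were bounded in \cite{han,liang}. The algorithm of \cite{jsv} for permanents gives a randomized estimate of the pattern entropy by sampling, but no formula for it. Closest to our method, Fan, Wee and Yang \cite{fan} showed that the posterior of a planted matching on the line can be approximated locally when the number of points per noise length is of constant order. For patterns, that number is arbitrary and can change abruptly from place to place.

In this paper we close the gap between the upper and lower bounds. Theorem~\ref{thm:main} states that for every source, every $n\ge2$ and every $0<\delta\le1/2$,
\[
\Big|H_\theta(\Psi^n)-nH_{\theta'}(X)+\sum_b\big[\hat\Delta_b(B_b\cup B_{b+1})-\hat\Delta_b(B_{b+1})\big]\Big|\le\delta .
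\]
Here $\theta'$ is the source with its smallest probabilities repacked, and $B_b$ is the set of letters in bin $b$. The term $\hat\Delta_b(S)$ is $\log|S|!$ with explicit corrections that depend only on $n$ and the probabilities in $S$. We also show that no sum of single-bin terms can have an error below order $(n/W^2)^{1/3}$, where $W$ is the bin width.

The main task is to prove that distant letters hardly affect the uncertainty about a given letter, uniformly in the density of the letters. As in \cite{fan}, we consider what crosses a cut. We show that the set of letters with counts above the cut has a strongly Rayleigh conditional law \cite{bbl}. The martingale method of Pemantle and Peres \cite{pp}, which also underlies the inequalities of Hermon and Salez \cite{hs}, then reduces the problem to exchanges of two letters. These are bounded by one argument where the counts are sparse and by another where they are dense. The resulting truncation of a chain rule resembles Birch's bounds for functions of Markov chains \cite{birch}. The local terms are evaluated by Barvinok's interpolation method \cite{barvinok}, using local moments in the spirit of \cite{hjw}.

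Section~\ref{sec:not} fixes the notation, and Section~\ref{sec:simple} gives exact identities and the upper bound. Section~\ref{sec:finite} proves the matching lower bound and evaluates its terms. Section~\ref{sec:very} removes the dependence on the alphabet size. Section~\ref{sec:tight} shows that the form of the bounds is necessary and treats smooth sources.

\section{Notation and Definitions}\label{sec:not}

Logarithms are natural, and $h_2$ is the binary entropy function. The symbols $C,c$ denote positive absolute constants that may change from line to line. Until Section~\ref{sec:very} the alphabet is $\Sigma=\{1,\dots,k\}$, with probabilities $0<\theta_1\le\dots\le\theta_k$. The sequence $X^n$ is i.i.d., and $\Psi^n$ is its pattern. Letter $i$ occurs $N_i$ times, and $\lambda_i=n\theta_i$. For $S\subseteq\Sigma$, let $\Phi_S$ be the multiset $\{N_i:i\in S\}$, zeros included, and let $Z_S$ be the number of its zeros.

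Let $\Psi_S$ be obtained from $X^n$ by keeping the letters outside $S$ and replacing those in $S$ by new symbols, numbered in order of first appearance. Define
\[
\Delta(S)=H(X^n\mid\Psi_S),\qquad \gamma_i(S)=\Delta(S)-\Delta(S\setminus\{i\})\quad(i\in S).
\]
Then $\Delta(S)=0$ for $|S|\le1$, and
\begin{equation}\label{eq:chain}
nH_\theta(X)-H_\theta(\Psi^n)=\Delta(\Sigma)=\sum_{i=1}^k\gamma_i(\{i,\dots,k\}).
\end{equation}
For a given nonempty $S$, let $\bar\theta_S$ be the average of its probabilities. We write $P$ for the law of $X^n$, and $\bar P$ for its law when every probability in $S$ is replaced by $\bar\theta_S$.

Fix a width $W\ge1$ and put $\ell=\lfloor W^{1/9}\rfloor$. The bins and the total two-bin decrease are
\[
B_b=\{i: bW<\sqrt{\lambda_i}\le(b+1)W\},\qquad
\Gamma=\sum_{b:\,B_b\ne\emptyset}\big[\Delta(B_b\cup B_{b+1})-\Delta(B_{b+1})\big].
\]

For $S\subseteq B_b\cup B_{b+1}$ we also need a vector of moments. Split the nonnegative integers into consecutive \emph{cells} of length $1+\lfloor b/80\rfloor$. Keep the $O(W^2)$ cells that meet $[(b-1)_+^2W^2,(b+3)^2W^2]$, and set
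\[
T_S=\Big(\sum_{i\in S:\,N_i\in I}(N_i-\min I)^m\Big)_{I\text{ kept},\ 0\le m\le\ell},\qquad 0^0=1.
\]

In the \emph{Poisson model} the counts are independent with laws $p_i(y)=e^{-\lambda_i}\lambda_i^y/y!$. Let $\kappa_i(y)=y\log(y/\lambda_i)-y+\lambda_i\ge(\sqrt y-\sqrt{\lambda_i})^2$. Stirling's formula and the Chernoff bound give, for integers $y\ge1$ and real $x\ge0$,
\begin{equation}\label{eq:poi}
e^{-1-\kappa_i(y)}\le\sqrt y\,p_i(y)\le e^{-\kappa_i(y)},\qquad
\Pr\big\{\pm(\sqrt{N_i}-\sqrt{\lambda_i})\ge x\big\}\le e^{-x^2}.
\end{equation}
The counts of $X^n$ are the Poisson counts conditioned to sum to $n$. Hence every nonnegative function $G$ of the counts satisfies
\begin{equation}\label{eq:transfer}
E\,G\le e\sqrt n\;E_{\rm Poisson}\,G.
\end{equation}

\section{Background and Simple Bounds}\label{sec:simple}

We begin with elementary identities. The monotonicity in the next theorem is analogous to the submodularity of the entropy of independent sums \cite{madiman}.

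\begin{theorem}\label{thm:simple}
For every nonempty $S$ and $i\in S$,
\begin{align}
\Delta(S)&=E\log\frac{|S|!}{Z_S!}-n\sum_{a\in S}\theta_a\log\frac{\theta_a}{\bar\theta_S}+D\big(P_{\Phi_S}\,\|\,\bar P_{\Phi_S}\big),\label{eq:exact}\\
\gamma_i(S)&=H(N_i\mid\Phi_S)+E\big[\mathbf 1\{N_i\ge1\}\log|\{a\in S:N_a=N_i\}|\big].\label{eq:gamma}
\end{align}
The quantity $\gamma_i(S)$ is nondecreasing in $S$, and $H_\theta(\Psi^n)\le nH_\theta(X)-\Gamma$.
\end{theorem}

\begin{proof}
The likelihood ratio of $P$ to $\bar P$ is $\prod_{a\in S}(\theta_a/\bar\theta_S)^{N_a}$. Under $\bar P$ all arrangements of $\Phi_S$ are equally likely, so the likelihood ratio of $\Phi_S$ is
\begin{equation}\label{eq:LR}
\Lambda=\frac1{|S|!}\per\big((\theta_a/\bar\theta_S)^{N_j}\big)_{a,j\in S}.
\end{equation}
The sequences consistent with $\Psi_S$ are obtained from $X^n$ by permuting the letters of $S$, and each arises from $Z_S!$ permutations. Thus
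\[
P(X^n\mid\Psi_S)=\frac{Z_S!}{|S|!\,\Lambda}\prod_{a\in S}(\theta_a/\bar\theta_S)^{N_a},
\]
which gives \eqref{eq:exact}.

Let $O_i$ be the set of positions of letter $i$. Knowing $\Psi_{S\setminus\{i\}}$ is equivalent to knowing $(\Psi_S,O_i)$, so $\gamma_i(S)=H(O_i\mid\Psi_S)$. This is nondecreasing in $S$, because enlarging $S$ coarsens $\Psi_S$. Given $\Psi_S$, an arrangement of $\Phi_S$ has probability proportional to $\prod_{a\in S}\theta_a^{N_a}$. Given also $N_i\ge1$, letter $i$ is equally likely to be any of the new symbols with that count. This proves \eqref{eq:gamma}.

Finally, telescoping gives
\begin{equation}\label{eq:Gamma}
\Gamma=\sum_b\sum_{i\in B_b}\gamma_i\big(\{a\in B_b\cup B_{b+1}:a\ge i\}\big),
\end{equation}
which is at most \eqref{eq:chain} by monotonicity.
\end{proof}

The first term of \eqref{eq:exact} is the permutation gain of \cite{shamir05}, adjusted for letters that do not occur. The other two terms correct it for unequal probabilities. The proof also shows that the law of the counts of $S$ given $\Phi_S$ is the same for $X^n$ as in the Poisson model.

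\section{Bounds for Finite Alphabets}\label{sec:finite}

\subsection{A Lower Bound}

The upper bound of Theorem~\ref{thm:simple} is matched by a lower bound on the same grid.

\begin{theorem}\label{thm:local}
For every source with $k$ letters and every $W\ge1$,
\[
nH_\theta(X)-\Gamma-C(nk)^Ce^{-c\ell}\le H_\theta(\Psi^n)\le nH_\theta(X)-\Gamma .
\]
\end{theorem}

The grid $b^2/n^{1-\varepsilon}$ of the lower bound in \cite{shamir05} corresponds to $W=n^{\varepsilon/2}$. For fixed $\varepsilon$ and $k\le n$, the gap on that grid is $O(\exp(-cn^{\varepsilon/18}))$.

The proof uses two lemmas. Both concern the Poisson model with arbitrary means $0<\lambda_1\le\dots\le\lambda_k$. Put $L=\sqrt\ell$, and let $\eta$ stand for any quantity bounded by $Ck^Ce^{-cL^2}$. We may assume that $L$ exceeds a large absolute constant and that $k\le e^{L^2}$, since otherwise both lemmas are trivial. For a vector $F$ we write $\Var F=E\|F-EF\|^2$, with the $\ell^2$ norm.

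Given $S\subseteq\Sigma$, define the density $\rho(y)=\sqrt y\sum_{a\in S}p_a(y)$. By \eqref{eq:poi}, $\rho(y)\le k$. An integer $t\ge L^6$ is a \emph{good cut} for $S$ if either $\rho(t)\le L^6$, or $\rho(y)\ge\rho(t)/2$ for all integers $y$ with $\sqrt t\le\sqrt y\le\sqrt t+4L$. Let $Y$ be the multiset of elements of $\Phi_S$ that are at most $t$, and let $U=\{a\in S:N_a>t\}$.

\begin{lemma}\label{lem:cut}
If $t$ is a good cut for $S$ and $F$ is a function of $\Phi_S$ with $\|F\|\le1$, then
\[
E\Var(F\mid Y)\le CL^{12}\,E\Var(F\mid Y,U)+\eta .
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho(t)$ and $\bar p_a=\Pr\{N_a>t\}$, and let $q_a$ be the law of $N_a$ conditioned on $N_a>t$. Let $\mu$ be the law of $U$ given $Y$, and put
\[
f(U)=E[F\mid Y,U],\qquad v(U)=\Var(F\mid Y,U).
\]
Since $\Var(F\mid Y)=E_\mu v+\Var_\mu f$, it suffices to bound $E\Var_\mu f$. Given $(Y,U)$, the counts of the letters $a\in U$ are independent with laws $q_a$.

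\smallskip
\emph{Step 1: reduction to exchanges.}
If $Y=\{y_1,\dots,y_r\}$, the generating polynomial $\sum_U\mu(U)\prod_{a\in U}z_a$ is a positive multiple of
\[
\prod_{j=1}^r\Big(\sum_{a\in S}\frac{p_a(y_j)}{\bar p_a}\,\frac{\partial}{\partial z_a}\Big)\prod_{a\in S}z_a .
\]
Suppose a nonconstant multiaffine polynomial $g$ has no zero with all $\operatorname{Im}z_a>0$. On that region $\operatorname{Im}(\partial_ag/g)<0$ for each variable on which $g$ depends. So a positive combination of its partial derivatives has no zero there either. By induction the polynomial above has no such zero, that is, $\mu$ is strongly Rayleigh.

Strongly Rayleigh laws have the stochastic covering property \cite[Proposition~2.2]{pp}. As $|U|$ is fixed, this property says the following. Condition on which letters before $a$ lie in $U$. Then the laws of $U$ given $a\in U$ and given $a\notin U$ can be coupled so that the two sets differ by exchanging $a$ for one other letter.

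Reveal the memberships in increasing order, and let $\pi_a$ be the conditional probability of $a\in U$ just before it is revealed. The corresponding martingale increment of $f$ has conditional variance $\pi_a(1-\pi_a)$ times the squared distance between the two conditional means. Apply the coupling and Jensen's inequality, and sum over $a$. We obtain symmetric weights $w\ge0$, supported on pairs that differ by one exchange, such that
\begin{equation}\label{eq:poincare}
\Var_\mu f\le\sum_{\{U,U'\}}w(U,U')\|f(U)-f(U')\|^2,\qquad \sum_{U'}w(U,U')=\mu(U)R(U).
\end{equation}
Here $R(U)=\sum_a|\mathbf 1\{a\in U\}-\pi_a|\le k$.

\smallskip
\emph{Step 2: regular states.}
Let $\zeta_a=(t/\lambda_a)^{N_a-t}$ and $\Xi=E[\sum_{a\in S}\min(1,\zeta_a)\mid Y,U]$. By \eqref{eq:poi}, $E\zeta_a=e^{-\kappa_a(t)}\le e\sqrt t\,p_a(t)$. Jensen's inequality and independence give $Ee^{\Xi}\le e^{(e-1)e\rho}\le e^{5\rho}$.

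Say that $a$ \emph{crosses} if $\lambda_a\le t<N_a$ or $N_a\le t<\lambda_a$. Let $\chi_a$ be the indicator of this event, which is determined by $U$. A crossing letter has $\zeta_a\ge1$, so $\sum_a\chi_a\le\Xi$. Let $\hat\chi_a$ be the conditional mean of $\chi_a$ just before it is revealed. Then
\[
R=\sum_a|\chi_a-\hat\chi_a|\le\sum_a(\chi_a+\hat\chi_a),\qquad E\exp\sum_a(\hat\chi_a/2-\chi_a)\le1,
\]
the latter because $e^{-\chi_a}$ has conditional mean at most $e^{-\hat\chi_a/2}$.

Put $V=15\rho+5L^2$. By Markov's inequality and \eqref{eq:poi}, the following hold except with probability $\eta$:
\begin{itemize}
\item[(i)] $\Xi\le V$ and $R\le V$;
\item[(ii)] every crossing letter has $|\sqrt{\lambda_a}-\sqrt t|\le L$.
\end{itemize}
Call $(Y,U)$ \emph{regular} if it satisfies these conditions and, when $\rho>L^6$, condition (iii) of Step~4. Since $R\le k$ and $\|f\|\le1$, pairs with an irregular member contribute only $\eta$ to the expectation of the sum in \eqref{eq:poincare}.

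From now on consider regular pairs, written as
\[
U=U_0\cup\{j\},\qquad U'=U_0\cup\{i\},\qquad i<j.
\]
Each of $i,j$ crosses in one of the two states. Hence both $\sqrt{\lambda_i}$ and $\sqrt{\lambda_j}$ are within $L$ of $\sqrt t$.

\smallskip
\emph{Step 3: the sparse case $\rho\le L^6$.}
Let $h_a=q_a(t+1)$. The ratio $q_i/q_j$ is nonincreasing, so $q_i\le(h_i/h_j)q_j$. Let $v_j(U)$ be the variance of $E[F\mid Y,U,N_j]$ given $(Y,U)$. Independence and Bessel's inequality give $\sum_{j\in U}v_j(U)\le v(U)$.

Because $F$ depends only on the multiset of counts, $f(U')$ and $f(U)$ are the means of the same function $y\mapsto E[F\mid Y,U,N_j=y]$ under $q_i$ and $q_j$. Therefore
\[
\|f(U')-f(U)\|^2\le(h_i/h_j)\,v_j(U).
\]
We claim that for fixed $U$ and $j$,
\begin{equation}\label{eq:congestion}
\sum_i w(U,U')\,h_i/h_j\le CV^2\mu(U).
\end{equation}

Suppose first that $\lambda_j\le t$. We have
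\[
\frac1{h_a}=\sum_{m\ge0}\ \prod_{u=1}^m\frac{\lambda_a}{t+1+u}.
\]
For $a=j$ this is at most $\sum_m\prod_{u\le m}t/(t+u)\le t!\,e^t/t^t\le e\sqrt t$. For $a=i$, each factor with $u\le\sqrt t/L$ is at least $1-3L/\sqrt t$, so $1/h_i\ge c\sqrt t/L$. Thus $h_i/h_j\le CL$, and \eqref{eq:congestion} follows from $R(U)\le V$.

Suppose next that $\lambda_j>t$. Giving the count of $i$ to $j$ shows that
\[
\frac{\mu(U')}{\mu(U)}=\frac{\bar p_i}{\bar p_j}\,E\Big[\frac{p_j(N_i)}{p_i(N_i)}\Bigm|Y,U\Big].
\]
In the state $U$ we have $N_i\le t$, and so
\[
\frac{\mu(U')h_i}{\mu(U)h_j}=E\big[(\lambda_i/\lambda_j)^{t+1-N_i}\mid Y,U\big]\le E[\min(1,\zeta_i)\mid Y,U].
\]
Since $w(U,U')\le V\mu(U')$, the left side of \eqref{eq:congestion} is at most $V\Xi\,\mu(U)\le V^2\mu(U)$.

By \eqref{eq:congestion}, regular pairs contribute at most $CV^2E_\mu v\le CL^{12}E_\mu v$ to \eqref{eq:poincare}.

\smallskip
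\emph{Step 4: the dense case $\rho>L^6$.}
Let $I_1,\dots,I_J$ be consecutive intervals of $s=\lfloor\sqrt t/L\rfloor$ integers, starting at $t+1$, where $J=\lceil6L^2\rceil$. Their right end lies between $(\sqrt t+2L)^2$ and $(\sqrt t+4L)^2$. For $m<J$, let $\nu_m$ be the uniform law on $I_m\cup I_{m+1}$.

Call a letter \emph{near} if $|\sqrt{\lambda_a}-\sqrt t|\le5L$. For a near letter and $y$ in these intervals, $p_a(y+1)/p_a(y)=1+O(L/\sqrt t)$. So $p_a$ varies by at most a constant factor on $I_m\cup I_{m+1}$. The other letters contribute at most $ke^{-L^2}\le1$ to $\rho(y)$. For near $a$ put $\alpha_{am}=s\min_{I_m\cup I_{m+1}}p_a$. Then $\sum_m\alpha_{am}\nu_m\le p_a$. Since the cut is good,
\[
\sum_a\alpha_{am}\ge2M\quad\text{for every }m,\qquad\text{where }M=c\rho/L.
\]

We may therefore generate the counts as follows. Independently, each near letter $a$ receives \emph{mark} $m$ with probability $\alpha_{am}$, and its count is then drawn from $\nu_m$. An unmarked letter draws from the normalized remainder of $p_a$. All marked letters lie in $U$. By the Chernoff bound, the probability that some mark is carried by at most $M$ letters is at most $Je^{-M/4}\le e^{-2L^2}$. By Markov's inequality, the following holds except with probability $\eta$:
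\begin{itemize}
\item[(iii)] given $(Y,U)$, every mark is carried by more than $M$ letters with conditional probability at least $1-e^{-L^2}$.
\end{itemize}

The marks and counts of $U_0$ have the same law in the states $U$ and $U'$. Fix marks for $U_0$ such that each is carried by at least $M-1$ letters. For a law $q$, let $Q_q$ be the law of the multiset formed by the counts of $U_0$ and one further draw from $q$. Write $\mathcal H^2(Q,Q')=\sum(\sqrt Q-\sqrt{Q'})^2$. We have
\begin{equation}\label{eq:mask}
\mathcal H^2(Q_q,Q_{\nu_m})\le C/M\qquad\text{whenever }q\le C\nu_m .
\end{equation}
Indeed, suppose that $r$ letters of $U_0$ have mark $m$. The multiset of their counts and the further draw has density $(r+1)^{-1}\sum_yq(y)/\nu_m(y)$, summed over its elements, with respect to the multiset of $r+1$ draws from $\nu_m$. This density has variance at most $C/(r+1)$, which bounds $\mathcal H^2$. Adding the remaining independent counts cannot increase $\mathcal H$.

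Inequality \eqref{eq:mask} applies when $q$ is uniform on $I_m$ or $I_{m+1}$. It also applies when $q$ is $q_i$ or $q_j$ conditioned on one of these intervals. By the triangle inequality, for all $m,m'$,
\[
\mathcal H\big(Q_{q_i(\cdot\mid I_m)},Q_{q_j(\cdot\mid I_{m'})}\big)\le CJ/\sqrt M .
\]
The laws $q_i,q_j$ put mass at most $2e^{-L^2}$ beyond $I_J$. To see this, note that $q_a$ increases stochastically with $\lambda_a$, and apply \eqref{eq:poi} with $\sqrt{\lambda_a}=\sqrt t+L$.

Now average over the intervals and the marks, using the joint convexity of $\mathcal H^2$. Since $\rho\le e^{L^2}$, the laws of $\Phi_S$ in the states $U$ and $U'$ satisfy
\[
\mathcal H^2\le CJ^2/M+Ce^{-L^2}\le CL^5/\rho\le1/2 .
\]
Center $F$ at the midpoint of $f(U)$ and $f(U')$. The Cauchy--Schwarz inequality gives
\[
\|f(U)-f(U')\|^2\le\mathcal H^2\big(2v(U)+2v(U')+\|f(U)-f(U')\|^2\big).
\]
Hence $\|f(U)-f(U')\|^2\le CL^5\rho^{-1}(v(U)+v(U'))$. Since $R\le V\le20\rho$, regular pairs contribute at most $CL^5E_\mu v$ to \eqref{eq:poincare}. Averaging over $Y$ completes the proof in both cases.
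\end{proof}

We next iterate Lemma~\ref{lem:cut}. Fix a letter $i$. For a set $A\ni i$, let $F_A$ be the conditional law of $N_i$ given $\Phi_A$, regarded as a vector in $\ell^2$.

\begin{lemma}\label{lem:decay}
Let $i$ be the first letter of $S$, and let $A\subseteq S$ contain every $a\in S$ with $\sqrt{\lambda_a}\le\sqrt{\lambda_i}+W$. Then $E\|F_A-F_S\|^2\le\eta$.
\end{lemma}

\begin{proof}
Put $x_r=\sqrt{\lambda_i}+10(r+1)L^3$, $S_r=\{a\in S:\sqrt{\lambda_a}\le x_r\}$ and $e_r=E\|F_{S_r}-F_S\|^2$. By independence, $F_A$ is also the law of $N_i$ given $\Phi_A$ and all the individual counts outside $A$. These $\sigma$-fields decrease as $A$ grows, so the $F_A$ form a reverse martingale. Consequently
\[
e_0\le1,\qquad e_{r-1}-e_r=E\|F_{S_{r-1}}-F_{S_r}\|^2,\qquad F_S=E[F_{S_r}\mid\Phi_S].
\]

For $r\ge1$ there is a good cut $t$ for $S_r$ with $x_{r-1}+L\le\sqrt t\le x_r-L$. To find it, start at $t=\lceil(x_{r-1}+L)^2\rceil$. Whenever $t$ is not good, move it up by at most $4L$ in the square-root scale, to a point with less than half the density. Since $\rho\le e^{L^2}$, this stops after at most $1.5L^2$ moves.

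Let $Y,U$ refer to $S_r$ and this cut. Except with probability $\eta$, all letters of $S_{r-1}$ have counts at most $t$, and all letters of $S\setminus S_r$ have counts above $t$. We use this twice.

First, $Y$ agrees with a function of $\Phi_S$ except with probability $\eta$. As $F_S$ is the best predictor of $F_{S_r}$ from $\Phi_S$,
\[
e_r\le E\Var(F_{S_r}\mid Y)+\eta .
\]
Second, $F_{S_{r-1}}$ agrees with a bounded function of $N'=(\min(N_a,t+1))_{a\in S_r}$ except with probability $\eta$. The law of $\Phi_{S_r}$ given $N'$ depends only on $(Y,U)$. Hence
\[
E\Var(F_{S_r}\mid Y,U)=E\Var(F_{S_r}\mid N')\le e_{r-1}-e_r+\eta .
\]

Lemma~\ref{lem:cut} now gives $e_r\le K(e_{r-1}-e_r)+\eta$, with $K=CL^{12}$ and $\eta$ uniform in $r$. Therefore
\[
e_r\le\Big(\frac K{K+1}\Big)^r+\eta .
\]
For $r=\lfloor L^{14}\rfloor$ the right side is of the form $\eta$. Also $10(r+1)L^3\le L^{18}\le W$, so $S_r\subseteq A$ and $E\|F_A-F_S\|^2\le e_r$.
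\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $i,A,S$ be as in Lemma~\ref{lem:decay}. The laws $F_A$ and $F_S$ are supported on the at most $k$ values in $\Phi_S$. Since $|x\log x-y\log y|\le2|x-y|^{1/2}$ on $[0,1]$,
\begin{equation}\label{eq:entcont}
|H(F_A)-H(F_S)|\le2k\|F_A-F_S\|^{1/2}.
\end{equation}
These laws are the same functions of the counts for $X^n$ as in the Poisson model. So Lemma~\ref{lem:decay}, \eqref{eq:transfer} and \eqref{eq:entcont} bound the change in the first term of \eqref{eq:gamma} when $A$ is replaced by $S$.

The logarithm in the second term is at most $\log k$. It changes only if a letter of $S\setminus A$ has the same count as $i$. By \eqref{eq:poi} and \eqref{eq:transfer}, this has probability at most $C\sqrt n\,ke^{-W^2/4}$. We conclude that
\begin{equation}\label{eq:gammalocal}
0\le\gamma_i(S)-\gamma_i(A)\le C(nk)^Ce^{-c\ell}.
\end{equation}
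For $i\in B_b$, take $S=\{i,\dots,k\}$ and $A=S\cap(B_b\cup B_{b+1})$. Summing over $i$ and comparing \eqref{eq:chain} with \eqref{eq:Gamma} proves the theorem.
\end{proof}

\subsection{The Local Terms}

Two bins may hold many letters, so $\Gamma$ must still be evaluated. For nonempty $S\subseteq B_b\cup B_{b+1}$, replace the multiset in \eqref{eq:exact} by the moment vector:
\begin{equation}\label{eq:hat}
\hat\Delta_b(S)=E\log\frac{|S|!}{Z_S!}-n\sum_{a\in S}\theta_a\log\frac{\theta_a}{\bar\theta_S}+D\big(P_{T_S}\,\|\,\bar P_{T_S}\big).
\end{equation}
Set $\hat\Delta_b(\emptyset)=0$. The vector $T_S$ has $O(W^2\ell)$ coordinates, however large $S$ is.

\begin{theorem}\label{thm:moments}
For every $S\subseteq B_b\cup B_{b+1}$, we have $0\le\Delta(S)-\hat\Delta_b(S)\le C(nk)^Ce^{-c\ell}$.
\end{theorem}

\begin{proof}
The lower bound is the data processing inequality. For the upper bound we use Barvinok's theorem \cite[Theorem~1.3]{barvinok}: a complex matrix whose entries are all within $0.195$ of $1$ has nonzero permanent.

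Let $a,u\in\mathbb R^r$ satisfy $|a_iu_j|\le1/20$ for all $i,j$. Then
\[
g(z)=\log\big(\per(e^{za_iu_j})/r!\big)
\]
is analytic for $|z|\le2$, with $g(0)=0$ and $\operatorname{Re}g\le r/10$. By the Borel--Carath\'eodory inequality, its $m$th Taylor coefficient is at most $(r/5)2^{-m}$ in absolute value. That coefficient is a symmetric polynomial of degree $m$ in $u$, so it is determined by the first $m$ power sums of $u$. Thus two such vectors $u$ with the same first $\ell$ power sums give values of $g(1)$ that differ by at most $r2^{-\ell}$.

Let $\mathcal E$ be the event that all counts of $S$ lie in kept cells. It is determined by $T_S$. On $\mathcal E$, expand the permanent in \eqref{eq:LR} according to which letters are assigned to each cell. Every term is a positive factor, depending only on the assignment, times a product over cells $I$ of permanents $\per(e^{a_iu_j})$. Here $a_i=\log(\theta_i/\bar\theta_S)$ and $u_j=N_j-\min I$.

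If $b<80$, all $u_j$ vanish. Otherwise $|a_i|\le4/b$ and $0\le u_j\le b/80$. In both cases the preceding estimate applies. Hence $\log\Lambda$ varies by at most $k2^{-\ell}$ on each level set of $T_S$ within $\mathcal E$.

The likelihood ratio $\hat\Lambda$ of $T_S$ is an average of $\Lambda$ over a level set, and
\[
\Delta(S)-\hat\Delta_b(S)=E\log(\Lambda/\hat\Lambda).
\]
The event $\mathcal E$ contributes at most $k2^{-\ell}$. Its complement has probability $p\le C\sqrt n\,ke^{-W^2}$, by \eqref{eq:poi} and \eqref{eq:transfer}. We have $\log\Lambda\le n\log k$ and $E[1/\hat\Lambda]\le1$. By Jensen's inequality, the complement therefore contributes at most $pn\log k+p\log(1/p)$.
\end{proof}

The laws in \eqref{eq:hat} are explicit. Let $\tau(y)$ be the contribution of one count $y$ to $T_S$. Then $P(T_S=\tau)$ is $n!$ times the coefficient of $x^nz^\tau$ in
\begin{equation}\label{eq:gf}
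e^{(1-|S|\bar\theta_S)x}\prod_{a\in S}\ \sum_{y=0}^n\frac{(\theta_ax)^y}{y!}\,z^{\tau(y)} .
\end{equation}
Replacing each $\theta_a$ by $\bar\theta_S$ gives $\bar P(T_S=\tau)$. Replacing $\tau(y)$ by $\mathbf 1\{y=0\}$ gives the law of $Z_S$.

\section{Bounds for Very Large Alphabets}\label{sec:very}

We now allow any finite or countable alphabet, even one of infinite entropy. As in \cite{shamir05}, the letters of very small probability enter only through their total mass. Given $\delta$, put $\theta_*=(\delta/n)^6$, and let $\varphi$ be the total probability of the letters with $\theta_i\le\theta_*$. Replace these letters by $\lceil\varphi/\theta_*\rceil$ equiprobable letters of the same total probability. Call the resulting source $\theta'$. The following is our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $\theta$ be any discrete source, $n\ge2$, $0<\delta\le1/2$ and $W=\lceil C_0\log(n/\delta)\rceil^9$. Define the bins and the terms \eqref{eq:hat} from $\theta'$, and put
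\[
\hat H=nH_{\theta'}(X)-\sum_{b:\,B_b\ne\emptyset}\big[\hat\Delta_b(B_b\cup B_{b+1})-\hat\Delta_b(B_{b+1})\big].
\]
Then
\[
\hat H-\delta\le H_\theta(\Psi^n)\le\hat H+\delta .
\]
Given the probabilities that exceed $\theta_*$, the value $\hat H$ can be computed deterministically with $\exp(O(\log^{21}(n/\delta)))$ arithmetic operations and logarithms.
\end{theorem}

\begin{proof}
Couple the two sources so that the unchanged letters occupy the same positions. The patterns agree unless one of the other letters repeats in one of the two sequences. This has probability at most $n^2\theta_*$. There are at most $n!$ patterns, so Fano's inequality gives
\[
|H_\theta(\Psi^n)-H_{\theta'}(\Psi^n)|\le n^2\theta_*\log n!+h_2(n^2\theta_*)\le\delta/2 .
\]
The source $\theta'$ has $k\le1+(n/\delta)^6$ letters, and hence at most that many nonempty bins. For $C_0$ large, Theorems~\ref{thm:local} and~\ref{thm:moments} give $|H_{\theta'}(\Psi^n)-\hat H|\le\delta/2$.

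Each $T_S$ has $O(\ell^{19})$ coordinates, all integers between $0$ and $kn^\ell=e^{O(\ell^2)}$. Multiply out \eqref{eq:gf} one factor at a time, discarding powers of $x$ above $n$. Only $e^{O(\ell^{21})}$ monomials occur, which gives the operation count.
\end{proof}

The sum has $O(1+(n/W^2)^{1/3})$ terms, since a nonempty bin $b$ has probability at least $b^2W^2/n$. Taking $\delta=n^{-a}$ makes the gap smaller than any given power of $1/n$, while $W$ remains polylogarithmic.

\section{Tightness and the Critical Range}\label{sec:tight}

\subsection{The Form of the Bounds}

Both $nH_\theta(X)$ and $\sum_b\log k_b!$ are sums of terms that each depend on one bin. The next theorem limits the accuracy of all such expressions. It also shows that the width must grow with $n$.

\begin{theorem}\label{thm:tight}
Let $n$ be sufficiently large.
\begin{itemize}
\item[(a)] Let $\log n\le W\le n^{1/4}$, and let each $\phi_b$ be any function of $n$ and the probabilities in bin $b$. Then some source satisfies $|H_\theta(\Psi^n)-\sum_b\phi_b|\ge c(n/W^2)^{1/3}$.
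\item[(b)] If $1\le W\le\sqrt{\log n}/20$, some source satisfies $H_\theta(\Psi^n)\le nH_\theta(X)-\Gamma-n^{1/5}$.
\end{itemize}
\end{theorem}

\begin{proof}
Consider letters $i,j$ with $d=|\sqrt{\lambda_i}-\sqrt{\lambda_j}|$, where $d^2\le n/2$ and $\lambda_i+\lambda_j\ge4d^2+1$. Let $\Omega$ be the likelihood ratio of the source with $\theta_i,\theta_j$ exchanged to the true source. Then
\[
\Delta(\{i,j\})=E\log(1+\Omega)-P(N_i=N_j=0)\log2 .
\]
We have $\log(1+\Omega)\ge\min(1,\Omega)\log2$ and
\[
E\min(1,\Omega)\ge\tfrac12\big(E\sqrt\Omega\big)^2=\tfrac12(1-d^2/n)^{2n}\ge\tfrac12e^{-4d^2}.
\]
Since $P(N_i=N_j=0)\le e^{-4d^2-1}$, it follows that
\begin{equation}\label{eq:pair}
\Delta(\{i,j\})\ge ce^{-4d^2}.
\end{equation}
Also, \eqref{eq:chain} and monotonicity give $\Delta(\Sigma)\ge\sum_{i<k}\Delta(\{i,i+1\})$.

Call $\sqrt{\lambda_i}$ the position of letter $i$. Let $J=\lfloor c(n/W^2)^{1/3}\rfloor$ with $c$ small. The letters placed below then have total probability at most $1/2$, and one further letter takes the remainder.

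For (b), place letters at $3W,6W,\dots,3JW$. No two letters lie in the same or in adjacent bins, so $\Gamma=0$. By \eqref{eq:pair}, $\Delta(\Sigma)\ge c(J-2)e^{-36W^2}\ge n^{1/5}$.

For (a), let $x=(2j+1)W$ for $1\le j\le J$. Put two letters in each of the two bins that meet at $x$, in one of two arrangements. In the first, their distances from $x$ are $1/2$ and $3W/4$. In the second, the nearer letter is at distance $W/8$, and the other is moved so that the bin keeps its probability. That letter then has distance between $7W/12$ and $3W/4$.

Choose one arrangement for all even bins and one for all odd bins. This gives four sources. The alternating sums of $\sum_b\phi_b$ and of $nH_\theta(X)$ over these sources vanish.

When both choices are the first arrangement, \eqref{eq:pair} gives $\Delta(\Sigma)\ge cJ$. In the other three sources, positions are at least $W/8$ apart. By \eqref{eq:poi} and \eqref{eq:transfer}, the counts are then positive and strictly increasing except with superpolynomially small probability. On that event $X^n$ can be recovered from its pattern, so $\Delta(\Sigma)=o(1)$ by Fano's inequality. The alternating sum of the four errors is therefore at least $cJ$ in absolute value, which proves (a).
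\end{proof}

\subsection{Smooth Sources}

The range theorem of \cite{shamir05} shows that the entropy must decrease when $k\ge n^{(1+\varepsilon)/3}$ and no probability is very small. We now find the decrease for smooth sources in the critical range $k\asymp n^{1/3}$.

Let $G_0,G_1,\dots$ be independent standard Gaussian variables, and let $d>0$. Observe the unordered set $\{jd+G_j:0\le j\le m\}$. Let $\mathcal G_m(d)$ be the conditional entropy of which of its points has index $0$. This is nondecreasing in $m$. Put $\mathcal G(d)=\lim_m\mathcal G_m(d)$.

\begin{theorem}\label{thm:smooth}
The function $\mathcal G$ is finite and positive. Let $g\in C^2[0,1]$ with $g>0$ and $g'>0$, and let $\theta_i$ be proportional to $g(i/k)^2$. Put $d_i=2\sqrt n(\sqrt{\theta_{i+1}}-\sqrt{\theta_i})$. If $\alpha>0$ and $\alpha n^{1/3}\le k\le\sqrt n$, then
\[
H_\theta(\Psi^n)=nH_\theta(X)-\sum_{i=1}^{k-1}\mathcal G(d_i)+O\Big(\frac{k^3}{n}\log^{37}n\Big),
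\]
where the implied constant depends only on $g$ and $\alpha$.
\end{theorem}

\begin{proof}
Here constants may depend on $g$ and $\alpha$. Let $\beta=\sqrt{n/k}$ and $r=k/\beta$, so that $\sqrt{\lambda_i}\asymp\beta$ and $d_i\asymp1/r$. Take $W=\lceil C\log n\rceil^9$ and $m=\lceil CrW\rceil$. For $i\le k-m$, \eqref{eq:gammalocal} gives
\[
\gamma_i(\{i,\dots,k\})=\gamma_i(\{i,\dots,i+m\})+O(1/n).
\]

We compare the right side with $\mathcal G_m(d_i)$. The total variation distance between a binomial law and the Poisson law of the same mean is at most the success probability \cite{bh}. So the $m+1$ counts may be replaced by independent Poisson counts at a cost of $O((m/k)\log n)$. Zero counts have probability $O(ke^{-c\beta^2})$ and may be ignored. For $0\le j\le m$, put
\[
a_j=\sqrt{\lambda_i}\log(\lambda_{i+j}/\lambda_i),\qquad y_j=(N_{i+j}-\lambda_i)/\sqrt{\lambda_i}.
\]
The posterior weight of a matching $\sigma$ of counts to letters is proportional to $\exp(\sum_ja_{\sigma(j)}y_j)$. The Gaussian problem has the same form, with $a_j^0=jd_i$ and $y_j^0=jd_i+G_j$.

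Taylor expansion gives $a_j-a_j^0=O(W^2/\beta)$. By the $L^1$ Berry--Esseen bound \cite{cgs}, a Poisson variable of mean $\lambda\ge1$ can be coupled to $\lambda+\sqrt\lambda\,G_0$ at expected distance $O(1)$. This gives a coupling with $E|y_j-y_j^0|=O(W^2/\beta)$. The largest difference between corresponding log-weights thus has mean $O(mW^3/\beta)$. The expected total variation distance between the two posteriors obeys the same bound. By Fano's inequality,
\[
\gamma_i(\{i,\dots,i+m\})=\mathcal G_m(d_i)+O\big(mW^3\beta^{-1}\log n\big).
\]

It remains to pass from $\mathcal G_m$ to $\mathcal G$. Fix $d$ and $m'$, and consider Poisson means $(\sqrt\lambda+jd/2)^2$ for $0\le j\le2m'$. As $\lambda\to\infty$, ties between counts disappear, and the same comparison shows that the conditional entropies converge to the Gaussian ones. Lemma~\ref{lem:decay} and \eqref{eq:entcont} are uniform in the means, so
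\[
\mathcal G_{2m'}(d)-\mathcal G_{m'}(d)\le C(m')^C\exp\big(-c(m'd)^{1/9}\big).
\]
Summing over $m'=m,2m,4m,\dots$ shows that $\mathcal G$ is finite and that $\mathcal G(d_i)=\mathcal G_m(d_i)+O(1/n)$. Positivity follows from $\mathcal G\ge\mathcal G_1>0$.

Finally, sum over $i$ in \eqref{eq:chain}. The last $m$ letters contribute $O(m\log n)$ to either side. The total error is $O(kmW^3\beta^{-1}\log n)=O(r^2W^4\log n)$, and $r^2=k^3/n$.
\end{proof}

For $k\asymp n^{1/3}$, the sum in Theorem~\ref{thm:smooth} has order $n^{1/3}$, while the error is polylogarithmic.

\section{Summary and Conclusions}

The pattern entropy of every i.i.d.\ source was determined to within an arbitrary $\delta$. The decrease from the i.i.d.\ entropy is a sum over pairs of adjacent bins of polylogarithmic width. Each term is a permutation gain with a correction expressed through polylogarithmically many moments. Sums over single bins cannot reach this accuracy.

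The local terms are finite sums rather than elementary closed forms, and the exponents were not optimized. Two questions remain open. One is the smallest width that gives a vanishing gap, which we have placed between orders $\sqrt{\log n}$ and $\log^9n$. The other is whether the same accuracy can be reached in deterministic polynomial time.

\end{document}
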